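\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Khr}{\overline{\mathit{Kh}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\CFK}{\mathit{CFK}^\infty}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\Q}{\mathbb{Q}}

\title[Khovanov homology and the figure-eight knot]{A short proof that Khovanov homology detects the figure-eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proof that reduced Khovanov homology over $\mathbb{Q}$ detects the figure-eight knot. The main step is an application of rank--nullity to the top two Alexander gradings of knot Floer homology.
\end{abstract}

\maketitle

The knot detection theorems for Khovanov homology rest on spectral sequences to Floer homology. Instanton homology was used for the unknot by Kronheimer--Mrowka \cite{KM} and for the trefoils by Baldwin--Sivek \cite{BStrefoil}. Dowlin's spectral sequence to knot Floer homology \cite{Dowlin} then led to the detection of the figure-eight knot by Baldwin--Dowlin--Levine--Lidman--Sazdanovic \cite{BDLLS}, of $T(2,5)$ by Baldwin--Hu--Sivek \cite{BHS}, and of $5_2$ by Baldwin--Sivek \cite{BSnonfibered}. A second proof for the figure-eight, by way of instanton L-space knots, appears in \cite{BSinstanton}. Both proofs for this knot call on trefoil detection \cite{HeddenWatson,BStrefoil}, on the nonvanishing of the next-to-top Floer group of a fibered knot \cite{BVV,BStrefoil}, and on Rasmussen's invariant.

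Here we prove the full main theorem of \cite{BDLLS} without any of these three tools. From that paper we keep the use of Dowlin's spectral sequence, genus and fiberedness detection, and Hedden's criterion for strong quasipositivity. One elementary inequality, \eqref{eqn:double} below, and a pairing of four integers replace the enumeration of possible Floer homologies and the reconstruction of $\CFK$. The $\delta$-grading is then read off from Plamenevskaya's cycle \cite{Plamenevskaya}, with no appeal to slice genus bounds.

We write $q$ and $h$ for the quantum and homological gradings on the reduced Khovanov homology $\Khr$, and set $\delta=q/2-h$.

\begin{theorem}[{\cite[Theorem 1]{BDLLS}}]\label{thm:main}
Suppose that $K\subset S^3$ is a knot with $\dim\Khr(K;\Q)=5$, and that all of $\Khr(K;\Q)$ lies in one $\delta$-grading $d$.
\begin{enumerate}
\item When $d=0$, the knot $K$ is the figure-eight.
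\item When $d\neq 0$, after possibly replacing $K$ by its mirror we have $d=2$, the knot $K$ is fibered and strongly quasipositive of genus $2$, and
\[\HFK(K;\Q)\cong\HFK(T(2,5);\Q)\]
as bigraded vector spaces.
\end{enumerate}
\end{theorem}

Farber, Reinoso, and Wang \cite{FRW}, building on \cite{BHS}, have since shown that the isomorphism in (2) forces $K=T(2,5)$. We do not use this in the proof, but with it one recovers the following known consequence.

\begin{corollary}
The figure-eight knot and $T(2,5)$ are each determined by their bigraded reduced Khovanov homology over $\Q$.
\end{corollary}

The two differentials from which we derive \eqref{eqn:double} are standard. Ni uses them to study the next-to-top Alexander grading \cite{NiNext}, and Baldwin and Sivek use them to constrain thin knots in their work on $5_2$ \cite{BSnonfibered}. The determinant count with which we begin is also well known; compare \cite[Lemma 2.1]{BSinstanton}. One could extract \eqref{eqn:double}, and the possible shapes of $\HFK(K)$, from Petkova's classification of thin knot Floer complexes \cite[Lemma 7]{Petkova} (see \cite[Theorem 4.9]{Wells} for rational coefficients), but no such classification is needed.

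All coefficients below are rational. The Maslov and Alexander gradings on $\HFK$ are denoted by $m$ and $a$, and its $\delta$-grading is $m-a$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be the genus of $K$ and $\tau$ its Ozsv\'ath--Szab\'o concordance invariant \cite{OStau}. Mirroring preserves the hypotheses and negates both $d$ and $\tau$, so we may assume that $0\le\tau\le g$. Since the figure-eight is amphichiral, it suffices to show that $K$ is the figure-eight with $d=0$ if $\tau<g$, and that $K$ has all the properties in (2), including $d=2$, if $\tau=g$.

Put $H=\HFK(K)$, and let $H_a$ be its summand in Alexander grading $a$. Recall that $H_a\cong H_{-a}$ \cite{OShfk}, that $g$ is the largest $a$ with $H_a\ne0$ \cite[Theorem 1.2]{OSgenus}, and that $K$ is fibered if $\dim H_g=1$ \cite{Ghiggini,Ni,Juhasz}.

Dowlin's spectral sequence \cite{Dowlin} starts at $\Khr(K)$, converges to the knot Floer homology of the mirror of $K$, which is dual to $H$, and respects $\delta$-gradings up to an overall shift. Hence $H$ lies in one $\delta$-grading. The graded Euler characteristics of $\Khr(K)$ and $H$ are the Jones and Alexander polynomials, and in both theories a generator contributes $(-1)^\delta$ to the value at $t=-1$. Thus
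\[
\dim H=|\Delta_K(-1)|=\det(K)=|V_K(-1)|=\dim\Khr(K)=5.
\]

We next recall why $H$, lying in one $\delta$-grading, carries differentials
\[x\colon H_a\to H_{a-1}\quad\text{and}\quad y\colon H_a\to H_{a+1}\]
such that
\begin{equation}\label{eqn:xy}
xy=-yx,\qquad H_*(H,x)\cong\Q_{\tau},\qquad H_*(H,y)\cong\Q_{-\tau},
\end{equation}
where the subscripts on $\Q$ are Alexander gradings. In a doubly pointed Heegaard diagram for $K$, let $\partial_{ij}$ count index-one holomorphic disks with $(n_w,n_z)=(i,j)$. This map shifts $(m,a)$ by $(2i-1,i-j)$, the sum $\sum U^iV^j\partial_{ij}$ squares to zero, and $H$ is the homology of $\partial_{00}$ \cite{OShfk,Rasmussen}. Let $x$ and $y$ be the maps on $H$ induced by $\partial_{01}$ and $\partial_{10}$. The coefficient of $UV$ in the square of the sum gives $xy=-yx$. Each of $\sum_j\partial_{0j}$ and $\sum_i\partial_{i0}$ computes $\HF(S^3)\cong\Q$, supported where $m=0$ and where $m-2a=0$, respectively. Filtering them by $a$ and $-a$ gives spectral sequences with first pages $(H,x)$ and $(H,y)$. In both, the $r$th differential shifts $\delta$ by $r-1$ and so vanishes for $r\geq2$. The homology of $x$ is therefore $\Q$, with $m=0$ and, by the definition of $\tau$, with $a=\tau$. It follows that
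\begin{equation}\label{eqn:diagonal}
m=a-\tau\quad\text{throughout } H.
\end{equation}
The homology of $y$ is likewise $\Q$, with $m=2a$ and hence $a=-\tau$. This establishes \eqref{eqn:xy}.

\medskip
\emph{Suppose that $\tau<g$.} By \eqref{eqn:xy}, neither $x$ nor $y$ has homology in grading $g$. As $H_{g+1}=0$, this says that in the sequence
\[
H_g\xrightarrow{\ x\ }H_{g-1}\xrightarrow{\ y\ }H_g
\]
the first map is injective and the second is surjective. The composite $yx=-xy$ is zero, because $y(H_g)\subset H_{g+1}=0$. So rank--nullity gives
\begin{equation}\label{eqn:double}
\dim H_{g-1}\ \geq\ 2\dim H_g.
\end{equation}
If $g\ge2$, then the four distinct gradings $\pm g$ and $\pm(g-1)$ contribute at least $6$ to $\dim H$, which is too much. Hence $g=1$, and
\[5=\dim H_0+2\dim H_1\geq 4\dim H_1.\]
Thus $\dim H_1=1$ and $K$ is fibered. The only fibered knots of genus one are the trefoils and the figure-eight \cite[Chapter 5]{BZ}, and the trefoils have determinant $3$. So $K$ is the figure-eight, and amphichirality gives $d=-d$, that is, $d=0$.

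\medskip
\emph{Suppose that $\tau=g$.} By symmetry, the Alexander gradings of a homogeneous basis of $H$ are $g,b,0,-b,-g$ for some $0\le b\le g$. The homology of $x$ accounts for the first entry, so the other four split into two pairs of consecutive integers. One pair is drawn from $b,0,-b$, which forces $b=1$. The other then consists of $-g$ and $\pm1$, which forces $g=2$, since $g\ge b=1$. By \eqref{eqn:diagonal}, we conclude that
\[
H\cong\Q_{(0,2)}\oplus\Q_{(-1,1)}\oplus\Q_{(-2,0)}\oplus\Q_{(-3,-1)}\oplus\Q_{(-4,-2)}\cong\HFK(T(2,5)),
\]
with subscripts $(m,a)$. In particular, $K$ is fibered of genus $2$.

Hedden proved that the fiber of a fibered knot with $\tau=g$ is a quasipositive Seifert surface \cite[Proposition 2.1]{Hedden}. So $K$ is strongly quasipositive, and its fiber is built from $n$ parallel disks and $k$ positive bands, where $k-n=2g-1=3$. This exhibits $K$ as the closure of an $n$-braid which is a product of $k$ conjugates of positive generators. For any such braid, let $\psi$ be the element of the unreduced Khovanov complex that labels every circle of the oriented resolution by the generator $v_-$ of lower degree. Plamenevskaya showed that $\psi$ is a cycle with $(q,h)=(k-n,0)$, and that its class is nonzero over $\Q$ \cite[Propositions 1 and 2, Corollary 1]{Plamenevskaya}. The reduced complex is the subcomplex in which the marked circle is labeled $v_-$, with $q$ raised by $1$. It contains $\psi$, which cannot be a boundary there since it is not one in the full complex. Hence $\Khr(K)$ is nonzero at $(q,h)=(4,0)$, and $d=2$.
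\end{proof}

\end{document}
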